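\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\ru}{\mathrm{u}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\J}{\mathcal{J}}

\begin{document}

\begin{center}
{\large\bf Residual $CP$ Symmetries and the Non-renormalization\\
of the Flavor Mixing Phases}\\[3mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Fritzsch--Xing description of flavor mixing is extended to $N$ quark
families, where it requires only $N-2$ phases. We prove that in the
chiral limit these phases are not renormalized at any loop order, for
arbitrary mixing angles and arbitrary ratios of the light quark masses.
The same holds for finite corrections with minimal flavor violation. No
other independent function of the mixing matrix has this property. For
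three families the phase $\varphi$ is thereby singled out, while the
angle $\alpha$ of the unitarity triangle is found to run at two loops.
For finite quark masses we give the running of $\varphi$ at every loop
order, with an explicit bound on the remainder.
\end{abstract}

Quark mixing is measured at low energies, but its origin probably lies at
a much higher scale. A mixing parameter carries direct information about
that scale if it survives the radiative corrections in between. All
parametrizations of the mixing matrix $V$ \cite{CKM} are mathematically
equivalent, yet they differ in this respect. One is thus led to ask which
functions of $V$, if any, are protected by a symmetry.

Fritzsch and Xing \cite{FX} argued that the quark mass hierarchy favors
the form
\begin{equation}
V=\begin{pmatrix} c_\ru&s_\ru&0\\-s_\ru&c_\ru&0\\0&0&1\end{pmatrix}
\begin{pmatrix} e^{-\ri\varphi}&0&0\\0&c&s\\0&-s&c\end{pmatrix}
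\begin{pmatrix} c_\rd&-s_\rd&0\\s_\rd&c_\rd&0\\0&0&1\end{pmatrix},
\label{FX}
\end{equation}
where $s=\sin\theta$, $s_\ru=\sin\theta_\ru$, etc., with all angles in
the first quadrant. They noted that $\theta_\ru$, $\theta_\rd$ and
$\varphi$ are nearly scale independent at one loop. The closest result to
ours is that of Xing \cite{Xing09}. For strongly hierarchical masses he
showed that the one-loop running of both $\varphi$ and the
unitarity-triangle angle $\alpha$ vanishes (see also Ref.~\cite{LuoXing}),
and he reported that it remains numerically small at two loops. The
one-loop stability of the triangle has recently been used to link it to
textures at a high scale \cite{AFHM}.

Beyond one loop, the evolution of $V$ is known at leading order in small
mixing angles \cite{BBO}, and the effects of the heavy Yukawa couplings
can be resummed using the symmetry of the light families \cite{KPVZ}. Six
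$CP$-conserving mixing matrices have been shown to be fixed points to all
orders \cite{Dolan}. We are not aware of an all-order conservation law for
a $CP$-violating phase that is exact in the mixing angles.

In this paper we derive such a law, for any number $N\geq3$ of families,
and show that it determines the choice of phases. We first construct the
appropriate form of $V$ and then follow it through an arbitrary
correction.

Let $H_q=Y_qY_q^\dagger$ ($q=\ru,\rd$) be the squared Yukawa matrices,
acting on the left-handed doublets. Their eigenvectors are $\ket a$
(up-type) and $\ket i$ (down-type), with eigenvalues $y_a^2$ and $y_i^2$,
and $V_{ai}=\langle a|i\rangle$. The heaviest states are called $t$ and
$b$, and all others are called light. We refer to the $t$ row and the $b$
column of $V$ as its \emph{border}. We assume, both before and after any
correction, that the masses in each sector are nonzero and distinct and
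that no border element vanishes.

The quark phases can be chosen such that the border is real, with
$V_{tb}=c>0$. Then $\ket t$ and $\ket b$ are real combinations of the
up-type eigenvectors, and also of the down-type eigenvectors. So are the
unit vectors
\begin{equation}
\ket{e_\ru}=\frac{\ket b-c\ket t}{s}\,,\qquad
\ket{e_\rd}=\frac{c\ket b-\ket t}{s}\,,\qquad s=\sqrt{1-c^2}\,.
\label{e}
\end{equation}
The pairs $(e_\ru,t)$ and $(e_\rd,b)$ are orthonormal bases of the plane
$\Pi$ spanned by $\ket t$ and $\ket b$. Their overlap matrix is the
rotation $R(\theta)=\left(\begin{smallmatrix}c&s\\-s&c\end{smallmatrix}\right)$.

The orthogonal complement $L$ of $\Pi$ has one orthonormal basis that is
real in terms of the $\ket a$, and another that is real in terms of the
$\ket i$. Let $W\in U(N-2)$ be their overlap matrix. Since $WW^T$ is
symmetric and unitary, its real and imaginary parts commute. Hence
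$WW^T=Oe^{-2\ri\Phi}O^T$, with $O$ real orthogonal and
$\Phi={\rm diag}(\varphi_1,\dots,\varphi_{N-2})$. The matrix
$e^{\ri\Phi}O^TW$ is both unitary and orthogonal, and is therefore real.
(This is the standard Cartan decomposition; for an application to lepton
mixing see Ref.~\cite{EC}.) After real rotations, the two bases of $L$ are
thus $\ket{n_k}$ and $\ket{\tilde n_k}=e^{-\ri\varphi_k}\ket{n_k}$.

The light up-type eigenvectors are real combinations of $(n_k,e_\ru)$, and
the light down-type ones of $(\tilde n_k,e_\rd)$. It follows that
\begin{equation}
V=\begin{pmatrix}O_\ru&0\\0&1\end{pmatrix}
\begin{pmatrix}e^{-\ri\Phi}&0\\0&R(\theta)\end{pmatrix}
\begin{pmatrix}O_\rd^T&0\\0&1\end{pmatrix},
\qquad O_\ru,\,O_\rd\in O(N-1)\,.
\label{rep}
\end{equation}
There are $(N-1)(N-2)+1$ angles and $N-2$ phases, which makes up the
required $(N-1)^2$ parameters. For $N=3$ this is Eq.~(\ref{FX}). For $N=4$
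there are two phases instead of the customary three.

The eigenvalues of $VV^T$ are $e^{-2\ri\varphi_k}$, $1$ and $1$. A
rephasing that keeps the border real only changes the signs of rows and
columns, which does not affect this spectrum. The $\varphi_k$ are
therefore observables, defined modulo $\pi$ and up to their order. We
denote by $h_\ru$ the matrix of $H_\ru$ in the basis $(n_k,e_\ru)$, and by
$h_\rd$ that of $H_\rd$ in the basis $(\tilde n_k,e_\rd)$. Both are real:
\begin{equation}
h_q=O_q^T\,{\rm diag}(y^2_{\rm light})\,O_q\,.
\label{h}
\end{equation}

We turn to the corrections. If the Yukawa matrices are the only source of
flavor violation \cite{MFV}, a correction has the form
\begin{equation}
Y_q\to Y_q'=G_qY_q\,,\qquad G_q=\sum_m\lambda_m w_m\,.
\label{G}
\end{equation}
Each monomial $w_m$ is a product of factors $H_\ru$ and $H_\rd$, possibly
multiplied by traces of such products. The coefficients $\lambda_m$, which
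may differ between the two sectors, depend on the flavor-blind couplings.
The renormalization-group equations read
\begin{equation}
\dot Y_q\equiv\frac{dY_q}{d\ln\mu}=X_qY_q\,,
\label{RGE}
\end{equation}
where $X_q$ is a sum of the same kind at every loop order
(cf.\ Ref.~\cite{FMS}). Indeed, the open quark line of a diagram gives the
matrix product, and the closed lines give the traces.

If the other interactions conserve $CP$, replacing $Y_q$ by $Y_q^*$ must
replace $X_q$ by $X_q^*$, and the $\lambda_m$ can be taken real. This is
the case in the $\overline{\rm MS}$ perturbation theory of the standard
model, and for the Yukawa equations of its minimal supersymmetric
extension. For the moment we allow complex $\lambda_m$ as well.

The \emph{chiral limit} is defined by multiplying all light Yukawa
couplings by $\epsilon$ and letting $\epsilon\to0$. The initial $V$ and the
ratios of the light masses are held fixed, and are arbitrary. In this
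limit $H_\ru\to y_t^2P$ and $H_\rd\to y_b^2Q$, where $P=\ket t\bra t$ and
$Q=\ket b\bra b$. Thus $G_q$ tends to a polynomial $G^0_q$ in $P$ and $Q$,
which we assume to be invertible. It acts on $L$ as a number $g_q$, and on
$\Pi$ as a $2\times2$ matrix $A_q$. All traces of products of $P$ and $Q$
are real. For real $\lambda_m$, therefore, $g_q$ is real and $A_q$ is real
in the basis $(t,b)$.

The solution of Eq.~(\ref{RGE}) is a correction of this type. Writing
$Y_q(\mu)=G_qY_q(\mu_0)$, we have $\dot G_q=X_qG_q$ with $G_q(\mu_0)=1$.
At any finite loop order the right-hand side is polynomial in the $G$'s,
their adjoints and $\epsilon^2$. The solution is thus continuous at
$\epsilon=0$, as long as the couplings stay finite. The real polynomials
in $P$ and $Q$ form an algebra closed under hermitian conjugation, so for
real coefficients the solution at $\epsilon=0$ stays in this algebra. It
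is invertible because $d\ln\det G_q/d\ln\mu=\Tr X_q$.

To follow the light eigenvectors through the limit, we use the inverse
matrices. The matrix $\epsilon^2H_\ru^{-1}$ tends to a matrix $K_\ru$ which
annihilates $\ket t$ and equals $h_\ru^{-1}$ in the basis $(n_k,e_\ru)$.
Here $h_\ru$ is taken at $\epsilon=1$. Consequently
\begin{equation}
\epsilon^2H_\ru'^{-1}\;\to\;K'_\ru=(G_\ru^{0\dagger})^{-1}K_\ru\,(G_\ru^0)^{-1},
\label{K}
\end{equation}
and likewise in the down sector. The corrected eigenvectors tend to those
of $K'_\ru$ and $K'_\rd$. The new heavy states are their null vectors,
\begin{equation}
\ket{t'}=\frac{A_\ru\ket t}{\|A_\ru t\|}\,,\qquad
\ket{b'}=e^{-\ri\chi}\frac{A_\rd\ket b}{\|A_\rd b\|}\,,\qquad
\chi=\arg\bra tA_\ru^\dagger A_\rd\ket b\,,
\label{heavy}
\end{equation}
with $c'=\langle t'|b'\rangle>0$. They span the same plane $\Pi$, so $L$
is unchanged.

Define $e_\ru'$ and $e_\rd'$ as in Eq.~(\ref{e}), and put
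$r_q=\bra{e_q'}A_q\ket{e_q}$. Then $(G^0_\ru)^{-1}$ maps $\ket{n_k}$ to
$\ket{n_k}/g_\ru$. It maps $\ket{e_\ru'}$ to $\ket{e_\ru}/r_\ru$ plus a
multiple of $\ket t$, which $K_\ru$ annihilates. In the bases
$(n_k,e'_\ru)$ and $(\tilde n_k,e'_\rd)$, Eq.~(\ref{K}) therefore gives
\begin{equation}
h_q'=D_q\,h_q\,D_q^\dagger\,,\qquad D_q={\rm diag}(g_q,\dots,g_q,r_q)\,.
\label{DhD}
\end{equation}
A rescaling of one row and column is familiar from the one-loop solution
with top dominance \cite{Kiel}. In the present bases it holds at all
orders, for both sectors at once.

The matrices $h'_q$ become real if the $\ket{n_k}$ are multiplied by the
phase of $g_\ru/r_\ru$, and the $\ket{\tilde n_k}$ by that of
$g_\rd/r_\rd$. Hence $V'$ again has the form (\ref{rep}), with
$\varphi_k'=\varphi_k-\arg\Omega$, where
\begin{equation}
\Omega\equiv\frac{c'}{c}\,\frac{g_\ru^*\,g_\rd}{r_\ru^*\,r_\rd}
=\frac{g_\ru^*\,g_\rd\,\bra tA_\ru^\dagger A_\rd\ket b}
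{c\,(\det A_\ru)^*\det A_\rd}\,.
\label{Omega}
\end{equation}
For the second form, let $\eta$ be the determinant of the unitary map
$(e_\ru,t)\to(e_\ru',t')$. The map $(e_\rd,b)\to(e_\rd',b')$ has the same
determinant, since the bases differ by rotations. Then
$\det A_\ru=\eta\,r_\ru\|A_\ru t\|$ and
$\det A_\rd=\eta\,r_\rd e^{\ri\chi}\|A_\rd b\|$, and Eq.~(\ref{heavy})
supplies $c'$.

For real coefficients every factor in the last expression of
Eq.~(\ref{Omega}) is real, so that
\begin{equation}
\varphi_k'=\varphi_k\pmod\pi\,,\qquad k=1,\dots,N-2\,.
\label{main}
\end{equation}
Equations (\ref{rep}) and (\ref{main}) are our central result. \emph{In
the chiral limit, the $N-2$ phases of the representation (\ref{rep}) are
unchanged by every correction (\ref{G}) with real coefficients. In
particular they are scale independent at every loop order.} Neither the
mixing angles nor the heavy Yukawa couplings have been assumed small. In a
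continuous evolution a jump by $\pi$ cannot occur. We now discuss the
origin of this result, its converse, and its accuracy for the physical
quark masses.

\medskip
a) The phases measure the mismatch of two $CP$ symmetries. Let $C_\ru$ and
$C_\rd$ be the complex conjugations in the up-type and down-type
eigenbases, with the border real. Both leave $\ket t$ and $\ket b$ fixed.
Thus $C_\ru$ defines a $CP$ symmetry of the Yukawa couplings when the
light down-type couplings are switched off, and $C_\rd$ does so when the
light up-type couplings are switched off. Their product is the unitary
matrix $C_\rd C_\ru=VV^T$, with eigenvalues $e^{-2\ri\varphi_k}$ on $L$.
The mixing matrix can be made real if and only if all $\varphi_k$ vanish
modulo $\pi$.

Corrections built from $P$ and $Q$ respect both symmetries, and so they
cannot change the mismatch. Residual $CP$ symmetries are often imposed in
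models of lepton mixing \cite{FHZ}. Here they are present automatically.

For three families $L$ is spanned by one unit vector $\ket n$. Equation
(\ref{h}) gives $(h_\ru)_{12}=-s_\ru c_\ru(y_c^2-y_u^2)$, and similarly for
$h_\rd$. With Eq.~(\ref{e}) we obtain
\begin{equation}
-\bra nH_\ru QPH_\rd\ket n
=s_\ru c_\ru s_\rd c_\rd\,s^2c\,(y_c^2-y_u^2)(y_s^2-y_d^2)\,e^{\ri\varphi}.
\end{equation}
This relates $\varphi$ to the mass terms in any weak basis, without a
texture assumption or an expansion in mass ratios.

\medskip
b) There are no further protected functions of $V$. Let $F(V)$ be
continuously differentiable and rephasing invariant. Suppose that its
one-loop running vanishes in the chiral limit, for all $y_t$, $y_b$ and
light mass ratios.

The only one-loop term in $X_\rd$ that rotates the eigenvectors is $xP$,
with $x=Cy_t^2/(16\pi^2)$. Here $C=-3/2$ in the standard model and $C=1$
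in its supersymmetric extension. First-order perturbation theory gives
$d\ket i/d\ln\mu=\sum_{j\neq i}\ket j\,\omega_{ji}$, with
\begin{equation}
\omega_{jb}=-\omega_{bj}=x\,c\,V_{tj}\,,\qquad
\omega_{ji}=x\,V_{tj}V_{ti}\,\frac{y_i^2+y_j^2}{y_i^2-y_j^2}
\qquad(i,j\ \mbox{light}).
\end{equation}
The terms $\omega_{jb}$ rotate the down-type basis rigidly in the plane
$\Pi$. They change only $\theta$, at the rate $\dot\theta=-xsc$. Each light
$\omega_{ji}$ generates a real rotation of $O_\rd$ in the $(i,j)$ plane,
and these rotations generate $SO(N-1)$.

The functions $(y_i^2+y_j^2)/(y_i^2-y_j^2)$ with $i<j$ have distinct poles,
so they and the constant are linearly independent. Since
$V_{ti}V_{tj}\neq0$, the derivative of $F$ along each of these directions
must vanish separately. The terms proportional to $y_b^2$ give the same
conclusion for $O_\ru$. Hence $F$ is locally a function of the $\varphi_k$
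alone. For three families, the only parametrizations with a protected
phase are those whose phase is a function of $\varphi$.

\medskip
c) For three families we can also list the invariants that involve the
masses. Equation (\ref{DhD}) preserves $2|(h_q)_{12}|/\sqrt{\det h_q}$,
that is,
\begin{equation}
I_\ru=\Big(\frac{m_c}{m_u}-\frac{m_u}{m_c}\Big)\sin2\theta_\ru\,,\qquad
I_\rd=\Big(\frac{m_s}{m_d}-\frac{m_d}{m_s}\Big)\sin2\theta_\rd\,.
\end{equation}
Combinations of this shape are known in two-family approximations
\cite{FMS,Liu}. With the angles of Eq.~(\ref{FX}) they are three-family
invariants at all orders in the chiral limit.

The list $\varphi$, $I_\ru$, $I_\rd$ is complete. The matrices $P$, $Q$,
$PQ$ and $QP$ span all real $2\times2$ matrices on $\Pi$, so real
corrections can produce any $g_q$ and $A_q$. By Eqs.~(\ref{heavy}) and
(\ref{DhD}) one can then prescribe $y_t$, $y_b$, $\theta$ and the four
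diagonal elements of $h_\ru$ and $h_\rd$ at will. These are seven of the
ten flavor parameters, and $\varphi$, $I_\ru$, $I_\rd$ fix the other three.

\medskip
d) The angle $\alpha$ is not protected, even if we also let
$m_u/m_c\to0$ and $m_d/m_s\to0$, as in Refs.~\cite{Xing09,LuoXing}. From
Eq.~(\ref{FX}),
\begin{equation}
\alpha\equiv\arg\Big(-\frac{V_{td}V_{tb}^*}{V_{ud}V_{ub}^*}\Big)
=\arg\big(z+e^{\ri\varphi}\big)\,,\qquad
z\equiv\tan\theta_\ru\tan\theta_\rd\cos\theta\,.
\label{alpha}
\end{equation}
In this limit $h_q\propto v_qv_q^T$ with $v_q=(-s_q,c_q)^T$. Equation
(\ref{DhD}) gives $\tan\theta_q'=|g_q/r_q|\tan\theta_q$, and hence
$z'=|\Omega|z$.

In the chiral limit $X_q$ reduces to
\begin{equation}
\begin{aligned}
X^0_\rd&=x_0+x_1P+x_2Q+x_3PQ+x_4QP\,,\\
X^0_\ru&=\bar x_0+\bar x_1Q+\bar x_2P+\bar x_3QP+\bar x_4PQ\,,
\end{aligned}
\label{X0}
\end{equation}
with real coefficients. We linearize Eq.~(\ref{Omega}). The down sector
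contributes $x_0$ through $g_\rd$, and $x_0+x_1+x_2+x_3+c^2x_4$ through the
matrix element. The determinant contributes
$-(2x_0+x_1+x_2+c^2x_3+c^2x_4)$. Adding the up sector, we find
\begin{equation}
\dot z/z=s^2\,(x_3+\bar x_3)\,.
\end{equation}
At one loop $x_3=\bar x_3=0$, which explains the result of
Refs.~\cite{Xing09,LuoXing}.

At two loops in the standard model, the mixed products in
$(16\pi^2)^2X_\rd$ are $-H_\ru H_\rd-\frac14H_\rd H_\ru$, and those in $X_\ru$
follow from $\ru\leftrightarrow\rd$ \cite{twoloop}. Thus
$x_3=\bar x_3=-y_t^2y_b^2/(16\pi^2)^2$. Differentiating Eq.~(\ref{alpha}) at
fixed $\varphi$, and using $|V_{ud}|=c_\ru c_\rd|z+e^{\ri\varphi}|$, we obtain
\begin{equation}
\dot\alpha=\frac{2\,y_t^2y_b^2}{(16\pi^2)^2}\,\frac{\J}{|V_{ud}|^2}\,,
\label{alphadot}
\end{equation}
where $\J=s_\ru c_\ru s_\rd c_\rd s^2c\sin\varphi$ is the Jarlskog invariant
\cite{Jarlskog}.

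The uniqueness found in b) therefore persists in this stronger limit. In
the coordinates $(\theta_\ru,\theta_\rd,z,\varphi)$ the one-loop $y_t^2$ term
moves only $\theta_\rd$, since $d\ln\tan\theta_\rd/d\ln\mu=-xs^2$, and the
$y_b^2$ term moves only $\theta_\ru$. A one-loop invariant is thus a
function of $z$ and $\varphi$. The two-loop term excludes a dependence on
$z$.

\medskip
e) Flavor-blind $CP$ violation makes the $\lambda_m$ complex. By
Eq.~(\ref{Omega}) it shifts all $\varphi_k$ by the same amount, so their
differences remain protected. As an example, take
$G^0_\ru\propto1+\kappa_\ru Q$ and $G^0_\rd\propto1+\kappa_\rd P$. The latter
is the form of the supersymmetric threshold corrections at large
$\tan\beta$, which are known to preserve the shape of the unitarity
triangle at leading order \cite{BRP}. We have
$\bra tA_\ru^\dagger A_\rd\ket b
=g_\ru^*g_\rd\,c\,(1+\kappa_\ru^*+\kappa_\rd+c^2\kappa_\ru^*\kappa_\rd)$ and
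$\det A_q=g_q^2(1+\kappa_q)$, which gives
\begin{equation}
\Omega=1-\frac{s^2\,\kappa_\ru^*\kappa_\rd}{(1+\kappa_\ru^*)(1+\kappa_\rd)}\,.
\end{equation}
If only one sector is corrected in this way, the phases are unchanged even
for a large complex $\kappa_q$.

\medskip
f) We now leave the chiral limit, for three families and real
$\lambda_m$. We start from the rephasing-invariant formula \cite{Yang}
\begin{equation}
\varphi=\arg\big(V_{ub}V_{cb}V_{td}V_{ts}V_{tb}^*\det V^*\big)\,,
\label{phi}
\end{equation}
which can be read off from Eq.~(\ref{FX}). The two sectors contribute
additively to $\dot\varphi$, and we treat the down sector first.

From $\dot H_\rd=X_\rd H_\rd+H_\rd X_\rd^\dagger$ one has $\dot V=V\omega$,
with $\omega_{ji}=\bra j\dot H_\rd\ket i/(y_i^2-y_j^2)$ and $\omega_{ii}=0$.
Thus $\det V$ is constant. With $P_a=\ket a\bra a$ and $Q_i=\ket i\bra i$,
\begin{equation}
\frac{d\arg V_{ai}}{d\ln\mu}=\frac{1}{|V_{ai}|^2}\sum_{j\neq i}
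\frac{y_i^2\,T^a_{ji}-y_j^2\,T^a_{ij}}{y_i^2-y_j^2}\,,\qquad
T^a_{ji}=\im\Tr(P_aQ_jX_\rd Q_i)\,.
\label{argV}
\end{equation}
We insert $H_\ru=\sum_ay_a^2P_a$ and $H_\rd=\sum_iy_i^2Q_i$ into each
monomial of $X_\rd$. The terms containing only $P$ and $Q$ add up to
$X_\rd^0$ of Eq.~(\ref{X0}). Every other term contains a light projector.

For $X^0_\rd$, all $T^t_{ji}$ vanish, because $PQ_jP=|V_{tj}|^2P$. Only
$V_{ub}$ and $V_{cb}$ then contribute to $\dot\varphi$. For $a=u,c$ and
$j=d,s$ we have
\begin{equation}
T^a_{jb}=(x_1+x_3)\,\tau^a_j\,,\qquad T^a_{bj}=-(x_1+x_4)\,\tau^a_j\,,\qquad
\tau^a_j=\im\Tr(P_aQ_jPQ)\,.
\end{equation}
Equation (\ref{FX}) gives $\tau^u_d=\tau^c_s=\J$ and
$\tau^u_s=\tau^c_d=-\J$. The summand in Eq.~(\ref{argV}) is
$\tau^a_j\,[\,x_1+x_3+\Gamma_\rd\,y_j^2/(y_b^2-y_j^2)\,]$, where
$\Gamma_\rd=2x_1+x_3+x_4$. Its first part cancels in the sum over $j$. What
remains is $\tau^a_s\Gamma_\rd\zeta_\rd$, with
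\begin{equation}
\zeta_\rd=\frac{m_s^2}{m_b^2-m_s^2}-\frac{m_d^2}{m_b^2-m_d^2}\,.
\end{equation}

To bound the other terms we need the following fact: \emph{any product $Z$
of traces of products of the $P_a$ and $Q_i$ obeys $|\im Z|\leq|\J|$.}
A trace involving projectors of one sector only is $0$ or $1$. Any other
nonzero trace is a product of elements of $V$ and $V^*$ along a closed
walk that alternates between up-type and down-type labels. Such a walk
splits into cycles of length two, four and six. A cycle of length two
gives $|V_{ai}|^2\leq1$. A cycle of length four has imaginary part $\pm\J$.
For a cycle of length six, the substitution $P_t=1-P_u-P_c$ yields
\begin{equation}
\Tr(P_uQ_dP_cQ_sP_tQ_b)=-|V_{ub}|^2\,\Tr(P_uQ_dP_cQ_s)
-|V_{cs}|^2\,\Tr(P_uQ_dP_cQ_b)\,.
\end{equation}
The two traces on the right have opposite imaginary parts, so the result
has imaginary part $\pm\J(|V_{ub}|^2-|V_{cs}|^2)$. The other cycles of
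length six follow by relabeling. Cycles of length four or six have modulus
at most $1/4$, since $|V_{ai}V_{a'i}|\leq1/2$ for $a\neq a'$. A product of
$n$ of them therefore has an imaginary part of size at most
$n\,4^{1-n}|\J|\leq|\J|$, which proves the statement.

By Eqs.~(\ref{phi}) and (\ref{argV}), a term of unit weight thus
contributes to $|\dot\varphi|$ at most
\begin{equation}
\Lambda=2\,\xi\,|\J|\sum_{\rm border}\frac{1}{|V_{ai}|^2}\,,
\end{equation}
where $\xi$ is the largest value of $(m^2+m'^2)/|m^2-m'^2|$ for two quarks
of equal charge. Let $w_m$ contain $p_m$ factors $H_\ru$ and $q_m$ factors
$H_\rd$, counting those in traces. Its terms have total weight
$(\Tr H_\ru)^{p_m}(\Tr H_\rd)^{q_m}$, of which $y_t^{2p_m}y_b^{2q_m}$ belongs
to $X^0_\rd$.

The up sector follows from $V\to V^\dagger$, which reverses the signs of
both $\varphi$ and $\J$. We define $\Gamma_\ru=2\bar x_1+\bar x_3+\bar x_4$,
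and $\zeta_\ru$ by replacing $(d,s,b)$ with $(u,c,t)$ in $\zeta_\rd$. At any
loop order, and without approximation, we arrive at
\begin{equation}
\dot\varphi=-\J\,\Gamma_\rd\zeta_\rd
\Big(\frac1{|V_{ub}|^2}-\frac1{|V_{cb}|^2}\Big)
-\J\,\Gamma_\ru\zeta_\ru\Big(\frac1{|V_{td}|^2}-\frac1{|V_{ts}|^2}\Big)+\Delta\,,
\label{finite}
\end{equation}
\begin{equation}
|\Delta|\leq\Lambda\sum_m|\lambda_m|
\Big[(\Tr H_\ru)^{p_m}(\Tr H_\rd)^{q_m}-y_t^{2p_m}y_b^{2q_m}\Big]\,.
\label{bound}
\end{equation}
The sum runs over the monomials of both $X_\ru$ and $X_\rd$. Monomials of
$X_q$ whose matrix factor is a power of $H_q$, including the unit matrix,
do not rotate eigenvectors and may be omitted.

Every term in Eq.~(\ref{finite}) is proportional to $\J$ and at least
quadratic in the light Yukawa couplings. The one-loop value of the first
term has a known counterpart for Dirac neutrinos \cite{Xing06}. Higher
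loops of the heavy quarks change only the two numbers $\Gamma_\ru$ and
$\Gamma_\rd$.

\medskip
g) The size of these terms is easily estimated. With
$\J\approx3.1\times10^{-5}$, $|V_{ub}|\approx0.0037$,
$|V_{td}|\approx0.0086$ and $|V_{cb}|\approx|V_{ts}|\approx0.041$, one has
$\Lambda\approx5.5$. The small mixing elements thus cause no large
enhancement at any order.

In the standard model at one loop, $\Gamma_\rd=-3y_t^2/(16\pi^2)$. For
$m_b/m_s\approx54$ the first term of Eq.~(\ref{finite}) is about
$1.4\times10^{-5}\,y_t^2$, and the second is negligible. For
$y_c\approx0.0036$, Eq.~(\ref{bound}) limits the one-loop remainder to about
$7\times10^{-7}$. The same top coupling raises $|V_{cb}|$ by about $13\%$
between the weak scale and $10^{15}$~GeV \cite{GIRT}, so that
$\int\Gamma_\rd\,d\ln\mu\approx-2\ln1.13$. The corresponding shift of
$\varphi$ is about $0.01^\circ$, in agreement with the numerical limit of
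$0.1^\circ$ in Ref.~\cite{Xing09}.

For the physical masses such effects are much larger than the two-loop
term (\ref{alphadot}). The difference between $\varphi$ and $\alpha$ found
in d) thus identifies the quantity protected by the symmetry, but it is
too small to be observed.

\medskip
To summarize, the mixing of $N$ families can be written in terms of one
heavy quark rotation, a real rotation in each light sector, and $N-2$
phases. These phases are the relative angles of two residual $CP$
symmetries. In the chiral limit they are conserved at every loop order,
and they exhaust the conserved functions of the mixing matrix. For three
families this turns the preference for Eq.~(\ref{FX}) into a uniqueness
statement about its phase, and Eqs.~(\ref{finite}) and (\ref{bound})
control the effect of the light masses.

Our results are perturbative, and they do not cover corrections with new
sources of flavor violation. Within these limits, a value of $\varphi$
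fixed at a high scale, such as $90^\circ$, reaches the weak scale
unchanged, up to terms quadratic in the light quark masses.

\end{document}
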